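\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{The Lavrentiev phenomenon for differential forms via a singular Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lavrentiev phenomenon; differential forms; double phase; variable exponent; distributional Jacobian}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Balci and Surnachev on the Lavrentiev gap and the non-density of smooth differential forms for double phase, borderline double phase and variable exponent integrands. One explicit map, whose Jacobian concentrates on a product of Cantor sets, serves for all degrees and all exponents. It reduces each of the three theorems to a pair of inequalities for the integrand.
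\end{abstract}

\maketitle

\section{Introduction}

This note concerns the functionals
\[
\mathcal F_{\Phi,b}(\omega)=\int_\Omega \Phi(x,|d\omega|)\,dV+\int_\Omega b\wedge d\omega .
\]
Throughout, $\Omega$ is a ball in $\R^N$, $k\in\{0,\dots,N-2\}$, $\omega$ is a $k$-form and $b$ is an $(N-k-1)$-form. The integrand is a generalized Orlicz function with
\begin{equation}\label{growth}
c_1t^{p_1}-c_0\le \Phi(x,t)\le c_2t^{p_2}+c_0,\qquad 1<p_1\le p_2<\infty,\quad c_0,c_1,c_2>0 .
\end{equation}
The basic examples are the double phase integrands $\varphi(t)+a(x)\psi(t)$ and the variable exponent integrand $t^{p(x)}$.

Let $W^{d,\Phi(\cdot)}$ be the energy space, $W_c^{d,\Phi(\cdot)}$ its compactly supported elements, and $H^{d,\Phi(\cdot)}$ the closure of its smooth elements (see Section~\ref{sec:spaces}). We say that $\Phi$ \emph{has a gap} if
\[
H^{d,\Phi(\cdot)}(\Omega,\Lambda^k)\ne W^{d,\Phi(\cdot)}(\Omega,\Lambda^k)
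\]
and, for some $b\in L^{\Phi^*(\cdot)}(\Omega,\Lambda^{N-k-1})$,
\[
\inf\mathcal F_{\Phi,b}\bigl(W_c^{d,\Phi(\cdot)}(\Omega,\Lambda^k)\bigr)<\inf\mathcal F_{\Phi,b}\bigl(C_0^\infty(\Omega,\Lambda^k)\bigr).
\]

For $k=0$ the first examples are due to Zhikov \cite{Zhi86,Zhi95}. They were developed by Esposito, Leonetti and Mingione \cite{ELM04} and by Fonseca, Mal\'y and Mingione \cite{FMM04}, with exponents on opposite sides of the dimension. Balci, Diening and Surnachev \cite{BDS20} removed this restriction by means of Cantor sets, and later used such sets to produce irregular minimizers \cite{BDS23}. Their scalar double phase range is optimal, by results of Bul\'i\v cek, Gwiazda and Skrzeczkowski \cite{BGS22} and of H\"ast\"o and Ok \cite{HO26}.

Forms of arbitrary degree were treated by Balci and Surnachev \cite{BS24}. We reprove their three main theorems. For $p>1$ put
\[
\nu_*(p)=\max\Bigl\{\frac1{k+1},\ \frac{p-1}{N-k-1}\Bigr\}.
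\]

\begin{mainthm}\label{thmA}
Suppose $p>1$, $0\le\alpha\le1$ and $q>p+\alpha\nu_*(p)$. Then $t^p+a(x)t^q$ has a gap for some bounded weight $a\ge0$ with $|a(x)-a(y)|\le|x-y|^\alpha$ for $x\neq y$.
\end{mainthm}

\begin{mainthm}\label{thmB}
Suppose $p>1$, $\alpha,\beta\in\R$, $\varkappa\ge0$ and $\alpha+\beta>p+\varkappa$. Let the Orlicz functions $\varphi$ and $\psi$ be comparable at infinity to $t^p\ln^{-\beta}t$ and $t^p\ln^\alpha t$, respectively. Then $\varphi(t)+a(x)\psi(t)$ has a gap for some bounded weight $a\ge 0$ with modulus of continuity $\ln^{-\varkappa}(1/r)$.
\end{mainthm}

\begin{mainthm}\label{thmC}
Suppose $1<p_-<p_+$ and $\varkappa_0>p_-\nu_*(p_-)$. Then $t^{p(x)}$ has a gap for some exponent $p:\Omega\to[p_-,p_+]$ with modulus of continuity $\varkappa_0\ln\ln(1/r)/\ln(1/r)$.
\end{mainthm}

As usual, the logarithmic moduli refer to small $r$.

In \cite{BS24} the singular set lies in a subspace of dimension $k+1$ or $N-k-1$. This leads to two families of Cantor sets and five setups, chosen according to the position of $p$ relative to $N/(k+1)$. Each setup is checked for each of the three models. The forms are built from fundamental solutions and a regularized distance, and their pairing is computed on the faces of a cube.

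Here we put a Cantor set $K_i$ on \emph{every} coordinate axis. Let $\rho(x)$ be the distance to $K_1\times\dots\times K_N$ in the maximum norm. Let $F_i(x)$ be the Cantor function of $K_i$, mollified at scale $\rho(x)/2$ and evaluated at $x_i$. At each point with $\rho>0$ some $F_i$ is locally constant, so one of the forms
\[
dF_1\wedge\dots\wedge dF_{k+1},\qquad dF_{k+2}\wedge\dots\wedge dF_N
\]
vanishes there. Yet the natural Lipschitz approximations of $F=(F_1,\dots,F_N)$ have total Jacobian one. The advantage of this geometry is that the two forms can be given \emph{independent} sizes $\rho^{-s}$ and $\rho^{-s'}$, with arbitrary logarithmic corrections, for any $0<s<k+1$ and $0<s'<N-k-1$. The exponent $p$ corresponds to $s'=(p-1)s$, and then the two constraints say just that $1/s>\nu_*(p)$. Thus no exponent is critical and there are no cases to distinguish.

The map $F$ is modelled on M\"uller's examples \cite{Mul93} of Sobolev maps whose distributional Jacobian is a singular measure on a product of Cantor sets. The duality argument of Lemma~\ref{lem:dual} is Zhikov's, as developed in \cite{BDS20,BS24}. Mollification of a Cantor measure at a variable scale is used in \cite{BDS20}, and logarithmic tuning of the Cantor set in \cite{BS24}. Our contribution is the explicit map with two freely prescribed growth rates, and the resulting single criterion, Theorem~\ref{thm:tool}. The proofs use no result from these papers. We do not pursue the complements given in \cite{BS24} that are not part of the three theorems, such as the Dirichlet problem and smoothness off the singular set.

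\bigskip
\textbf{Structure of the paper.} Section~\ref{sec:spaces} fixes notation. Section~\ref{sec:gap} contains the construction and the criterion. In Section~\ref{sec:app} the criterion is checked for the three models.

\section{Differential forms and Sobolev--Orlicz spaces}\label{sec:spaces}

\subsection{Orlicz functions}
An Orlicz function is a convex $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ such that $\varphi(t)/t$ tends to $0$ at zero and to $\infty$ at infinity. Its conjugate is $\varphi^*(g)=\sup_{t\ge0}(gt-\varphi(t))$. For $g,T>0$,
\begin{equation}\label{conj}
\varphi(T)\ge gT\quad\Longrightarrow\quad\varphi^*(g)\le gT .
\end{equation}
Indeed, $gt-\varphi(t)$ is at most $gT$ for $t\le T$, and is nonpositive for $t\ge T$ by convexity.

A generalized Orlicz function $\Phi(x,t)$ is Borel in $x$ and Orlicz in $t$, and $\Phi^*$ denotes its conjugate in $t$. By \eqref{growth}, both $\Phi$ and $\Phi^*$ are bounded when $t$ is bounded. The space $L^{\Phi(\cdot)}$ carries the norm
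\[
\|f\|_{\Phi}=\inf\Bigl\{\lambda>0:\int_\Omega\Phi(x,|f|/\lambda)\,dV\le1\Bigr\}.
\]

\subsection{Spaces of forms}
The differential $d$ is understood in the sense of distributions, and $|\cdot|$ is the Euclidean norm of a form. For forms of complementary degrees, $|b\wedge\xi|\le|b|\,|\xi|$. As in \cite{BS24}, $W^{d,\Phi(\cdot)}(\Omega,\Lambda^k)$ consists of the $k$-forms $\omega\in L^1$ with $d\omega\in L^{\Phi(\cdot)}$, and has the norm $\|\omega\|_{L^1}+\|d\omega\|_\Phi$. The space $H^{d,\Phi(\cdot)}(\Omega,\Lambda^k)$ is the closure of those elements that are smooth in $\Omega$.

For locally Lipschitz functions $v_i$ we have
\begin{gather}
d(v_1\,dv_2\wedge\dots\wedge dv_l)=dv_1\wedge\dots\wedge dv_l,\label{leibniz}\\
\int_{\R^N}dv_1\wedge\dots\wedge dv_N=0\quad\text{if $v_1$ has compact support}.\label{stokes}
\end{gather}
For smooth functions these are the Leibniz rule and the Stokes theorem. The general case follows by mollification, since the mollified gradients are locally uniformly bounded and converge almost everywhere.

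The constants in $\lesssim$ never depend on the point or on the scale index $j$.

\section{Lavrentiev gap and non-density}\label{sec:gap}

\subsection{Separating functionals}
Call $(u,A)$ a \emph{test pair} if $u$ and $A$ are forms of degrees $k$ and $N-k-2$, compactly supported in $\Omega$, with $u,du,A,dA\in L^1(\Omega)$.

\begin{lemma}\label{lem:dual}
Suppose that a test pair satisfies
\[
\int_\Omega\bigl(\Phi(x,|du|)+\Phi^*(x,|dA|)\bigr)\,dV<\infty,\qquad\int_\Omega du\wedge dA\ne0 .
\]
Then $\Phi$ has a gap.
\end{lemma}

\begin{proof}
Put $b=\pm dA$ and $\mathcal S(\omega)=\int_\Omega b\wedge d\omega$, choosing the sign so that $\mathcal S(u)<0$. Young's inequality gives
\[
|\mathcal S(\omega)|\le\Bigl(1+\int_\Omega\Phi^*(x,|b|)\,dV\Bigr)\|d\omega\|_\Phi ,
\]
so $\mathcal S$ is continuous on $W^{d,\Phi(\cdot)}$. If $\omega$ is smooth and $\zeta\in C_0^\infty(\Omega)$ equals $1$ near the support of $A$, then
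\[
\mathcal S(\omega)=\mathcal S(\zeta\omega)=\pm\int_\Omega A\wedge dd(\zeta\omega)=0 .
\]
Hence $\mathcal S=0$ on $H^{d,\Phi(\cdot)}$, and $u\in W_c^{d,\Phi(\cdot)}\setminus H^{d,\Phi(\cdot)}$.

It also follows that $\mathcal F_{\Phi,b}\ge0$ on $C_0^\infty(\Omega,\Lambda^k)$. On the other hand, $\Phi(x,\tau|du|)/\tau$ decreases to zero as $\tau\downarrow0$ and is integrable for $\tau=1$. Therefore $\mathcal F_{\Phi,b}(\tau u)/\tau\to\mathcal S(u)<0$.
\end{proof}

\subsection{Cantor sets with prescribed density}
We use the standard device of freezing some binary digits; see \cite[Chapter~1]{BP17}.

\begin{lemma}\label{lem:cantor}
Let $D_j>0$ satisfy $1\le D_{j+1}/D_j\le2$ for $j\ge j_0$. There are a compact set $K\subset[0,2^{-j_0}]$ and a probability measure $\mu$ on $K$ such that, for $j\ge j_0$ and every interval $I$ of length at most $2^{-j}$,
\[
\bigl|\{s\in\R:\dist(s,K)\le2^{-j}\}\bigr|\lesssim 1/D_j,\qquad\mu(I)\lesssim2^{-j}D_j .
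\]
\end{lemma}

\begin{proof}
The numbers $M_j=2^j/D_j$ satisfy $1\le M_{j+1}/M_j\le2$. So the integers $\lambda_j=\lfloor\log_2(M_j/M_{j_0})\rfloor$ start at $0$ and increase in steps of $0$ or $1$, and $2^{\lambda_j}$ is comparable to $M_j$. Let $\xi_l\in\{0,1\}$ be independent fair digits, and let $K$ and $\mu$ be the range and the law of
\[
X=\sum_{l>j_0}(\lambda_l-\lambda_{l-1})\,\xi_l\,2^{-l}.
\]
The set $K$ is compact, being a continuous image of $\{0,1\}^{\mathbb N}$. The partial sum $X_j$ over $l\le j$ is uniformly distributed on $2^{\lambda_j}$ distinct multiples of $2^{-j}$, and $0\le X-X_j\le2^{-j}$. Thus the $2^{-j}$-neighbourhood of $K$ is covered by $2^{\lambda_j}$ intervals of length $3\cdot2^{-j}$. Moreover, $X\in I$ leaves at most three values for $X_j$, so $\mu(I)\le3\cdot2^{-\lambda_j}$.
\end{proof}

\subsection{Basic forms}
Write $m=k+1$ and $n=N-m$. Place the centre of $\Omega$ at the origin, and let $j_0$ be so large that $[-2^{1-j_0},2^{1-j_0}]^N\subset\Omega$.

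\begin{proposition}\label{prop:forms}
Let $f_j,g_j>0$ satisfy, for some $\theta>1$ and all $j\ge j_0$,
\begin{equation}\label{ratios}
\theta\le f_{j+1}/f_j\le2^m,\qquad\theta\le g_{j+1}/g_j\le2^n .
\end{equation}
There are a test pair $(u,A)$, a $1$-Lipschitz function $h\ge0$ and measurable sets $E_j\subset\Omega$, $j\ge j_0$, with the following properties, the pointwise ones holding almost everywhere:
\begin{enumerate}
\item[(i)] $|E_j|\lesssim1/(f_jg_j)$, and $du$, $dA$ are bounded outside $\bigcup_jE_j$;
\item[(ii)] $|du|\lesssim f_j$ and $|dA|\lesssim g_j$ on $E_j$;
\item[(iii)] $h=0$ on $E_j\cap\{du\ne0\}$, and $h\ge2^{-j-3}$ on $E_j\cap\{dA\ne0\}$;
\item[(iv)] $\int_\Omega du\wedge dA=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: definitions.} Put $D_{i,j}=f_j^{1/m}$ for $1\le i\le m$ and $D_{i,j}=g_j^{1/n}$ for $m<i\le N$. For each $i$, Lemma~\ref{lem:cantor} provides $K_i$ and $\mu_i$. Let
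\[
\rho_i(x)=\dist(x_i,K_i),\quad\rho=\max_i\rho_i,\quad U_j=\{\rho\le2^{-j}\},\quad E_j=U_j\setminus U_{j+1}.
\]
The set $U_j\Subset\Omega$ is the product of the $2^{-j}$-neighbourhoods of the sets $K_i$. Hence
\begin{equation}\label{volume}
|E_j|\le|U_j|\lesssim1/(f_jg_j).
\end{equation}
In particular, $\{\rho=0\}$ is a null set.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-\frac12]$ and $\chi=1$ on $[\frac12,\infty)$. For $s\in\R$, $r>0$ and $\rho(x)>0$ define
\[
G_i(s,r)=\int\chi\Bigl(\frac{s-z}{r}\Bigr)\,d\mu_i(z),\qquad F_i(x)=G_i\bigl(x_i,\rho(x)\bigr).
\]
The function $G_i$ is smooth with values in $[0,1]$, and differentiation under the integral gives
\begin{equation}\label{G}
|\nabla G_i(s,r)|\lesssim\frac{\mu_i([s-\frac r2,s+\frac r2])}{r},\qquad\int_\R\partial_sG_i(s,r)\,ds=1 .
\end{equation}
Take $\eta\in C_0^\infty(\Omega)$ with $\eta=1$ near $U_{j_0}$, and set
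\[
u=\eta F_1\,dF_2\wedge\dots\wedge dF_m,\qquad A=\eta F_{m+1}\,dF_{m+2}\wedge\dots\wedge dF_N ,
\]
an empty product being $1$. In the open set $\{\rho>0\}$ the $F_i$ are locally Lipschitz, and there \eqref{leibniz} gives
\begin{equation}\label{dudA}
du=d(\eta F_1)\wedge dF_2\wedge\dots\wedge dF_m,\quad dA=d(\eta F_{m+1})\wedge dF_{m+2}\wedge\dots\wedge dF_N .
\end{equation}
Until the end of Step~3, $du$ and $dA$ denote these almost everywhere defined forms.

\smallskip
\textbf{Step 2: sizes and supports.} Since $\rho$ is $1$-Lipschitz, \eqref{G} yields
\[
|\nabla F_i|\lesssim\rho^{-1}\mu_i\bigl([x_i-\rho/2,\,x_i+\rho/2]\bigr).
\]
So $\nabla F_i$ is bounded outside $U_{j_0}$, which together with \eqref{volume} proves (i). On $E_j$, Lemma~\ref{lem:cantor} gives $|\nabla F_i|\lesssim D_{i,j}$. As $f_j$ and $g_j$ are bounded away from zero,
\[
|u|+|du|\lesssim f_j,\qquad|A|+|dA|\lesssim g_j\qquad\text{on }E_j ,
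\]
which proves (ii). Finally, $\nabla F_i=0$ where $\rho_i>\rho/2$. Put
\[
\rho'=\max_{i\le m}\rho_i,\qquad\rho''=\max_{i>m}\rho_i,\qquad h=\tfrac12\max\{\rho'-\rho'',0\}.
\]
Recall that $\eta=1$ near $E_j$. On $E_j\cap\{du\ne0\}$ we therefore have $\rho'\le\rho/2$, whence $\rho''=\rho$ and $h=0$. On $E_j\cap\{dA\ne0\}$ we have $\rho''\le\rho/2$, whence $\rho'=\rho$ and $h\ge\rho/4>2^{-j-3}$. This proves (iii), and shows that
\begin{equation}\label{disjoint}
du\wedge dA=0\quad\text{a.e. in }U_{j_0}.
\end{equation}

\smallskip
\textbf{Step 3: weak differentials.} Define $u_j$ and $A_j$ like $u$ and $A$, with $F_i$ replaced by the Lipschitz functions $G_i(x_i,\max\{\rho(x),2^{-j}\})$. By \eqref{leibniz}, the analogue of \eqref{dudA} holds for them in all of $\Omega$. Outside $U_j$ nothing has changed. On $U_j$ the new functions equal $G_i(x_i,2^{-j})$, and their gradients are $\lesssim D_{i,j}$. Therefore
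\[
\int_\Omega\bigl(|u_j-u|+|du_j-du|\bigr)\,dV\lesssim f_j|U_j|+\sum_{l\ge j}f_l|E_l|\lesssim\sum_{l\ge j}\frac1{g_l}\longrightarrow0
\]
by \eqref{volume} and \eqref{ratios}. Thus $u$ and $du$ are integrable, and $du$ is the weak differential of $u$ in $\Omega$. The same argument with $f$ and $g$ interchanged applies to $A$. So $(u,A)$ is a test pair.

\smallskip
\textbf{Step 4: the pairing.} Take $j=j_0$. By \eqref{stokes}, $\int_\Omega du_j\wedge dA_j=0$. Outside $U_j$ the integrand equals $du\wedge dA$, while almost everywhere on $U_j$ it equals
\[
\prod_{i=1}^N\partial_sG_i(x_i,2^{-j})\,dV .
\]
By \eqref{G}, this product vanishes outside $U_j$ and has integral $1$. Hence $\int_{\Omega\setminus U_j}du\wedge dA=-1$, and (iv) follows from \eqref{disjoint}.
\end{proof}

\subsection{A criterion for the gap}

\begin{theorem}\label{thm:tool}
Let $p>1$, $\nu>\nu_*(p)$, $\sigma>1$ and $\gamma\in\R$. Let $\Psi(r,t)$, $r\ge0$, be a generalized Orlicz function satisfying \eqref{growth} uniformly in $r$. Suppose that for all large $t$
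\begin{equation}\label{criterion}
\Psi(0,t)\le t^p\ln^\gamma t\le\Psi\bigl(r,\,t\ln^{-\sigma}t\bigr)\qquad\text{whenever }r\ge t^{-\nu}.
\end{equation}
Then $\Phi(x,t)=\Psi(h(x),t)$ has a gap for some $1$-Lipschitz function $h\ge0$.
\end{theorem}

\begin{proof}
Put
\[
f_j=2^{(j+3)/\nu},\qquad g_j=f_j^{p-1}\ln^{\gamma+\sigma}f_j,\qquad\varepsilon_j=\ln^{-\sigma}f_j .
\]
Since $\nu>\nu_*(p)$, we have $f_{j+1}/f_j=2^{1/\nu}\in(1,2^m)$ and $g_{j+1}/g_j\to2^{(p-1)/\nu}\in(1,2^n)$. Choose $j_0$ so large that, for $j\ge j_0$, \eqref{ratios} holds and \eqref{criterion} holds at $t=f_j$. The latter reads
\begin{equation}\label{discrete}
\Psi(0,f_j)\le\varepsilon_jf_jg_j\le\Psi(r,\varepsilon_jf_j)\qquad\text{for }r\ge2^{-j-3}.
\end{equation}
Take $u$, $A$, $h$ and $E_j$ from Proposition~\ref{prop:forms}. Multiply $u$ and $A$ by a small positive constant, so that $|du|\le f_j$ and $|dA|\le g_j$ on every $E_j$. Their pairing remains nonzero.

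On $E_j\cap\{du\ne0\}$ we have $h=0$, so $\Phi(x,|du|)\le\varepsilon_jf_jg_j$ by \eqref{discrete}. On $E_j\cap\{dA\ne0\}$ we have $h\ge2^{-j-3}$, so \eqref{discrete} and \eqref{conj} with $T=\varepsilon_jf_j$ give $\Phi^*(x,|dA|)\le\Phi^*(x,g_j)\le\varepsilon_jf_jg_j$. Outside $\bigcup_jE_j$ both quantities are bounded. Hence
\[
\int_\Omega\bigl(\Phi(x,|du|)+\Phi^*(x,|dA|)\bigr)\,dV\lesssim1+\sum_{j\ge j_0}\varepsilon_jf_jg_j|E_j|\lesssim1+\sum_{j\ge j_0}\varepsilon_j<\infty ,
\]
because $\sigma>1$. Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

In each model the coefficient is built from $\vartheta\circ h$, where
\[
\vartheta(0)=0,\qquad\vartheta(r)=w(\min\{r,r_0\})\quad\text{for }r>0,
\]
and $w$ is the required modulus of continuity. We choose $r_0$ so that $w$ is positive, nondecreasing and concave on $(0,r_0]$. Then $\vartheta$ is bounded, nondecreasing and concave, hence subadditive. Since $h$ is $1$-Lipschitz,
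\[
|\vartheta(h(x))-\vartheta(h(y))|\le\vartheta(|x-y|),
\]
so the coefficient has the asserted regularity.

For $w(r)=r^\alpha$ take $r_0=1$. For the logarithmic moduli every small $r_0$ works. Indeed, if $w(r)=Q(L)$ with $L=\ln(1/r)$, then $w'=-Q'/r$ and $w''=(Q'+Q'')/r^2$. Both $Q=L^{-\varkappa}$ and $Q=L^{-1}\ln L$ satisfy $Q'\le0$ and $Q'+Q''\le0$ for large $L$.

Each function $\Psi$ below is nondecreasing in $r$ and satisfies \eqref{growth} uniformly in $r$. It therefore suffices to check \eqref{criterion} at $r=t^{-\nu}$ for large $t$. We write $T=t\ln^{-\sigma}t$.

\subsection{Standard double phase model}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $w(r)=r^\alpha$ and $\Psi(r,t)=t^p+\vartheta(r)t^q$. Choose $\nu>\nu_*(p)$ with $q-\alpha\nu>p$, and take $\gamma=0$, $\sigma=2$. Then $\Psi(0,t)=t^p$, and for large $t$
\[
\Psi(t^{-\nu},T)\ge t^{q-\alpha\nu}\ln^{-2q}t\ge t^p .
\]
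Theorem~\ref{thm:tool} gives the claim with $a=\vartheta\circ h$.
\end{proof}

\subsection{Borderline double phase model}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $w(r)=\ln^{-\varkappa}(1/r)$ and $\Psi(r,t)=\varphi(t)+\vartheta(r)\psi(t)$. Take any $\nu>\nu_*(p)$. Since $\alpha+\beta>p+\varkappa$, there are $\sigma>1$ and $\gamma$ with
\[
-\beta<\gamma<\alpha-\varkappa-\sigma p .
\]
For large $t$ and some $C,c>0$,
\[
\Psi(0,t)\le Ct^p\ln^{-\beta}t,\qquad\Psi(t^{-\nu},T)\ge(\nu\ln t)^{-\varkappa}\psi(T)\ge c\,t^p\ln^{\alpha-\varkappa-\sigma p}t .
\]
The strict inequalities for $\gamma$ absorb the constants, so \eqref{criterion} holds. Theorem~\ref{thm:tool} gives the claim with $a=\vartheta\circ h$.
\end{proof}

\subsection{Variable exponent model}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $w(r)=\varkappa_0\ln\ln(1/r)/\ln(1/r)$, with $r_0$ so small that $w(r_0)\le p_+-p_-$. Put $\Psi(r,t)=t^{p_-+\vartheta(r)}$. Choose $\nu>\nu_*(p_-)$ and $\sigma>1$ with $\varkappa_0>\sigma p_-\nu$, and take $\gamma=0$. Then $\Psi(0,t)=t^{p_-}$. As $t\to\infty$ we have $\vartheta(t^{-\nu})\ln T=(\varkappa_0/\nu+o(1))\ln\ln t$. Since $T\ge1$ for large $t$, $\Psi(r,T)$ is nondecreasing in $r$, and
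\[
\Psi(t^{-\nu},T)=t^{p_-}(\ln t)^{\varkappa_0/\nu-\sigma p_-+o(1)}\ge t^{p_-}.
\]
Theorem~\ref{thm:tool}, applied with the exponent $p_-$, gives the claim with $p(x)=p_-+\vartheta(h(x))$.
\end{proof}

\begin{remark}
The theorems remain true if the forms in $W^{d,\Phi(\cdot)}$ are also required to have $W^{1,1}$ coefficients, as in the informal description in the introduction of \cite{BS24}. Indeed, the proof of Lemma~\ref{lem:dual} uses $u$ only through $du$, which lies in $L^{p_1}$ and is supported in a closed ball $B\subset\Omega$. By \cite{CM10}, every closed $L^{p_1}$ form on $\R^N$ of degree between $1$ and $N-1$ that is supported in $B$ is the differential of a $W^{1,p_1}$ form supported in $B$. This form can replace $u$.
\end{remark}

\end{document}
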